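# A short proof of the André–Oort conjecture for abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short unconditional proof of the theorem of Pila and Tsimerman that an irreducible subvariety of $\mathcal A_2$ with a Zariski dense set of CM points is special. We quote no Galois orbit bound, height bound, Ax–Lindemann theorem or finiteness theorem for special subvarieties. The arithmetic rests on a pigeonhole argument and one positive definite integral form. The geometry rests on the minimum principle and cell decomposition.

## 1. Introduction

Let $\mathcal A_2$ be the coarse moduli space of principally polarized abelian surfaces.

**Theorem** (Pila–Tsimerman [PT1, Theorem 1.1]). *Let $V\subset\mathcal A_2$ be an irreducible closed subvariety in which the CM points are Zariski dense. Then $V$ is special.*

For reducible $V$ the theorem applies to each component.

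### Previous proofs

The proof in [PT1] follows the point-counting strategy of Pila and Zannier [PZ, P1]. Besides general facts about o-minimality, it needs four results:

1. A lower bound for the Galois orbit of a CM point in terms of a discriminant. This is quoted from [Ts1]; see also [Ed, UY2].
2. An upper bound for the height of its period matrix in terms of the same discriminant [PT1, §3].
3. The Ax–Lindemann theorem for $\mathcal A_2$ [PT1, §4], which uses [UY1].
4. The finiteness of the set of special curves on a non-special surface [PT1, §5].

The conjecture has since been proved for $\mathcal A_g$ by Tsimerman [Ts2], and for all Shimura varieties by Pila, Shankar and Tsimerman [PST]. These proofs have the same structure (see [P2, §6]) and use deeper tools for (1). There are also general proofs of (2) in [DO], of (3) in [PT2, KUY, BCFN], and of the structure theorem behind (4) in [U, RU]. The simplest complete proof for $\mathcal A_2$ that I know is [PT1] together with [Ts1].

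### What is new

We keep the counting strategy and replace (1)–(4) by two propositions, both proved in full. The simplification comes from three arguments, which to my knowledge are new in this context.

- **The conductor** of the CM order is bounded by applying the pigeonhole principle twice (Lemma 3). No local indices in tori are computed, and no isogeny estimate is used.
- **The height** of a reduced period matrix is read off from a single endomorphism (Lemma 4). This replaces all of [PT1, §3] for $g=2$. We construct no symplectic basis, track no reduction algorithm, and treat simple and non-simple surfaces at once.
- **A definable subset of the preimage of a non-special surface contains only finitely many algebraic curves** (Lemma 7). This replaces both (3) and (4). We never show that these curves are weakly special, and we classify no subgroups of $\mathrm{Sp}_4$.

The other steps are known, and we include their proofs. Lemmas 1 and 2 are classical CM theory and genus theory (compare [Ed, Ts1]). Lemma 5 is standard, and the treatment of curves that follows it is the argument of [UY1]. Lemma 7 borrows two ideas from [PT1, §4]: to consider a definable set of translates, and to observe that the Lie algebra of a stabilizer is an ideal. As in [PT1], the proof is ineffective.

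## 2. Notation and quoted results

Let $\mathbb H\subset\mathbb C^3=\mathbb R^6$ be the space of symmetric $2\times2$ matrices $z=x+iy$ with $y>0$. Put $G=\mathrm{Sp}_4(\mathbb R)$ and $\Gamma=\mathrm{Sp}_4(\mathbb Z)$, and let $\pi:\mathbb H\to\mathcal A_2=\Gamma\backslash\mathbb H$ be the projection. The open set
$$\mathcal F=\{z\in\mathbb H:\ |x_{jk}|<1,\quad \tfrac12<y_{11}<\tfrac54y_{22},\quad |y_{12}|<\tfrac23y_{11}\}$$
contains Siegel's fundamental domain, so $\Gamma\mathcal F=\mathbb H$. On $\mathcal F$ we have
$$\det y>\tfrac49\,y_{11}y_{22}.\tag{2.1}$$
Hence $y^{-1}$ is bounded on $\mathcal F$, and any subset of $\mathcal F$ on which $\operatorname{tr}y$ is bounded is relatively compact in $\mathbb H$.

*Definable* means definable in $\mathbb R_{\mathrm{an},\exp}$. *Height* means absolute multiplicative Weil height. We quote the following general results, all of which are also used in [PT1] or [Ts1].

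**(Q1) Cells** [DM]. A definable set is a finite union of definable connected real analytic manifolds, called cells. In particular, a countable definable set is finite. In a definable family, the real dimension $\dim_{\mathbb R}$ of a member is a definable function of the parameter.

**(Q2) Counting** [PW], [P1, Theorem 3.6]. Let $X\subset\mathbb R^n$ be definable, and let $X^{\rm alg}$ be the union of its infinite connected semialgebraic subsets. For $k\ge1$ and $\varepsilon>0$ there is a definable $W\subset X^{\rm alg}$ such that $X\setminus W$ has $O(T^\varepsilon)$ points whose coordinates have degree at most $k$ and height at most $T$. (In the language of [P1], $W$ is the union of the positive-dimensional blocks in the finitely many block families.)

**(Q3) Definable Chow theorem** [PS1]. A definable closed complex analytic subset of a quasi-projective variety is algebraic.

**(Q4) Monodromy** (Deligne, André, Moonen; [An, Theorem 1], [Mo, §3 and Theorem 4.3]). Let $V\subset\mathcal A_2$ be an irreducible subvariety and $Z$ an irreducible analytic component of $\pi^{-1}(V)$. Let $M$ be the identity component of the Zariski closure of $\mathrm{Stab}_\Gamma(Z)$. Then $Z$ lies in a single orbit of $M(\mathbb R)^+$. The image of this orbit is a subvariety containing $V$, and it is special if it contains a CM point. If $V$ lies in no proper special subvariety, then $M$ is normal in $\mathrm{Sp}_4$.

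**(Q5) Brauer–Siegel** [Br]. For number fields of bounded degree, the class number $h$, regulator $R$ and absolute discriminant $D$ satisfy $D^{1/2-\varepsilon}\ll_\varepsilon hR\ll_\varepsilon D^{1/2+\varepsilon}$.

**(Q6) The main theorem of complex multiplication**, stated in §3.

We also need that **$\pi|_{\mathcal F}$ is definable**. This is due to Peterzil and Starchenko [PS2], and in genus two it can be seen directly. By [Ig, Chapter V], $\pi$ is the composite of an algebraic morphism with the projective map given by the theta constants
$$\sum_{n\in\mathbb Z^2,\ n\equiv a\ (2)} i^{\,n\cdot b}\exp(\pi i\,n^{t}zn/4),\qquad a,b\in\{0,1\}^2.$$
On the half of $\mathcal F$ where $\pm y_{12}\ge0$, write
$$n^tzn=(z_{11}\mp z_{12})n_1^2+(z_{22}\mp z_{12})n_2^2\pm z_{12}(n_1\pm n_2)^2.$$
Call the three coefficients $w_1,w_2,w_3$. Their real parts are bounded, so the functions $q_j=\exp(\pi iw_j/4)$ are definable. They satisfy $|q_1|,|q_2|\le e^{-\pi/60}$ and $|q_3|\le1$. Since $(n_1\pm n_2)^2\le2(n_1^2+n_2^2)$, each theta constant is a power series in the $q_j$ converging on a neighbourhood of this compact polydisc. It is therefore definable.

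## 3. Arithmetic

**Proposition A.** *There are absolute constants $c,\kappa>0$ with the following property. If $z=x+iy\in\mathcal F$ and $\pi(z)$ is a CM point of degree $d$ over $\mathbb Q$, then the entries of $x$ and $y$ are algebraic numbers of degree at most $16$ and height at most $cd^\kappa$.*

Fix such a $z$. Call a quantity *small* if it is at most $cd^\kappa$ for some absolute constants $c,\kappa$.

The point $\pi(z)$ represents $A=\mathbb C^2/L$, where $L=\mathbb Z^2+z\mathbb Z^2$. The polarization is given by
$$\langle v,w\rangle=\bar v^{\,t}y^{-1}w,\qquad E=\operatorname{Im}\langle\ ,\ \rangle,$$
and $e_1,e_2,ze_1,ze_2$ is a symplectic basis of $L$ for $E$.

Let $K$ be the centre of $\mathrm{End}^0(A)=\mathrm{End}(A)\otimes\mathbb Q$. There are two cases.

- *Quadratic case.* $A$ is isogenous to the square of an elliptic curve, and $K$ is an imaginary quadratic field.
- *Quartic case.* $K=\mathrm{End}^0(A)$ is either a non-biquadratic quartic CM field or a product of two non-isomorphic imaginary quadratic fields. In this case no unital subalgebra of $K$ is an imaginary quadratic field.

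The adjoint of $a\in K$ for $\langle\ ,\ \rangle$ is its complex conjugate $\bar a$. Let $K^+$ be the subalgebra fixed by conjugation, $\mathcal O$ the maximal order of $K$, and $D$ its absolute discriminant. Put $N=N_{K/\mathbb Q}$ and $\Lambda=\mathcal OL$. Let $\Phi$ be the CM type, that is, the set of homomorphisms $K\to\mathbb C$ through which $K$ acts on $\mathbb C^2$. Put $|a|=\max_{\phi\in\Phi}|\phi(a)|$.

All ideles are finite ideles. For an idele $a$ of $K$, the lattice $aL\subset\mathbb QL$ is defined by $(aL)_p=a_pL_p$, where $L_p=L\otimes\mathbb Z_p$.

The reflex field $K^*$ is the fixed field of the stabilizer of $\Phi$ in $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. The reflex norm is the homomorphism of $\mathbb Q$-tori $r:(K^*)^\times\to K^\times$ given by
$$\phi(r(s))=\prod_{\sigma:K^*\to\mathbb C,\ \ \phi\in\sigma\Phi}\sigma(s)\qquad\text{for all }\phi:K\to\mathbb C.$$
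The part of the main theorem of complex multiplication that we need is the following; see [De, §4] or [Mi, §§11–14].

**(Q6)** For every idele $s$ of $K^*$, the torus $\mathbb C^2/r(s)L$, principally polarized by a positive rational multiple of $E$, is a Galois conjugate of the polarized surface $A$.

Up to isomorphism, $A$ has exactly $d$ conjugates.

**Lemma 1.** *For an idele $a$ of $K$, put $L^a=(a/\bar a)L$. Then $A^a=(\mathbb C^2/L^a,E)$ is a conjugate of $A$. In the quadratic case so is $\mathbb C^2/aL$, suitably polarized.*

*Proof.* In the quadratic case $r$ is an isomorphism, and both claims follow from (Q6).

In the quartic case the Galois group permutes the four CM types transitively. Otherwise it would preserve the partition $\{\Phi,\bar\Phi\}$ of $\mathrm{Hom}(K,\mathbb C)$, and $K$ would contain an imaginary quadratic field. Let $s$ be the type norm $\prod_{\phi\in\Phi}\phi(a)$, an idele of $K^*$. Each $\phi:K\to\mathbb C$ lies in exactly two types, say $\{\phi,\psi\}$ and $\{\phi,\bar\psi\}$. So, as an identity of characters,
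$$\phi(r(s))=\phi(a)^2\psi(a)\bar\psi(a).$$
This says that $r(s)=N(a)\,a/\bar a$. The factor $N(a)\in\mathbb Q_{>0}\hat{\mathbb Z}^\times$ only rescales the lattice by a rational number. ∎

**Lemma 2.** *$D$ is small.*

*Proof.* For each ideal class of $K$, choose an idele $a$ representing it. Attach to the class the conjugate $A^a$ in the quartic case, and $\mathbb C^2/aL$ in the quadratic case. Suppose that $a$ and $a'$ give isomorphic conjugates, and let $\mathfrak c$ be the ideal of $a/a'$. We claim that
$$\mathfrak c/\bar{\mathfrak c}=(\mu)\quad\text{for some }\mu\in K\text{ with }\mu\bar\mu=1.$$
In the quartic case the isomorphism is an element $\mu\in K$ that preserves $E$ and satisfies $\mu L^{a'}=L^a$. Multiplying this equation by $\mathcal O$ gives the claim. In the quadratic case $a\Lambda\cong a'\Lambda$ as $\mathcal O$-modules of rank two. Taking exterior squares gives $\mathfrak c^2=(\nu)$ for some $\nu$, and we put $\mu=\nu/N\mathfrak c$.

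By Hilbert's Theorem 90, $\mu=\beta/\bar\beta$ with $\beta\in K^\times$. Then $\beta^{-1}\mathfrak c$ is invariant under conjugation. So it is an ideal of $K^+$ times a product of distinct primes ramified over $K^+$. There are at most $4^{\omega(D)}\ll_\varepsilon D^\varepsilon$ such products, where $\omega$ counts prime factors. Therefore
$$h(K)\ll_\varepsilon d\,D^\varepsilon\,h(K^+).$$
Each field factor $k$ of $K$ satisfies $R_k\le2R_{k^+}$ and $D_{k^+}^2\le D_k$. So (Q5) gives $h(K)/h(K^+)\gg_\varepsilon D^{1/4-\varepsilon}$. Hence $D\ll d^5$. ∎

We now choose an element $\xi\in\mathcal O$ such that
$$|\xi|\text{ is small,}\qquad \phi(\xi)\in i\,\mathbb R_{>0}\ \text{ for all }\phi\in\Phi.\tag{3.1}$$
The lattice $\mathcal O\subset\mathbb C^\Phi$ has covolume $\ll D^{1/2}$, and $|a|\ge1$ for all nonzero $a\in\mathcal O$. By Minkowski's second theorem, every point of $\mathbb C^\Phi$ is within some fixed distance $\rho\ll D^{1/2}$ of $\mathcal O$. Take $\alpha\in\mathcal O$ with $|\phi(\alpha)-2i\rho|\le\rho$ for all $\phi\in\Phi$. Then $\xi=\alpha-\bar\alpha$ satisfies (3.1).

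**Lemma 3.** *There is a small positive integer $n$ with $n\mathcal O\subset\mathrm{End}(A)$.*

*Proof.* We first show that there are at most $3^{16}d$ lattices $L^a$ with $a\in\hat{\mathcal O}^\times$. Each of them satisfies $\mathcal OL^a=\Lambda$. An isomorphism between two of the polarized surfaces $A^a$ is a unitary element of $\mathrm{End}^0(A)$. It commutes with $\mathcal O$, so it preserves $\Lambda$. The unitary automorphisms of $\Lambda$ form a finite subgroup of $\mathrm{GL}_4(\mathbb Z)$, which injects into $\mathrm{GL}_4(\mathbb F_3)$ and so has order at most $3^{16}$. By Lemma 1 there are at most $d$ isomorphism classes, and the bound follows.

Let $\zeta\in\mathcal O$ be any element satisfying (3.1). For each integer $t\ge0$, define $a_t\in\hat{\mathcal O}^\times$ by
$$(a_t)_p=\begin{cases}1+t\zeta&\text{if }p\nmid N(1+t\zeta),\\ 1&\text{otherwise.}\end{cases}$$
By the pigeonhole principle, $L^{a_s}=L^{a_t}$ for some $0\le s<t\le3^{16}d$. Put
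$$b=(1+t\zeta)(1-s\zeta),\qquad q=N(b),\qquad w=q\,b/\bar b\in\mathcal O.$$
Since $\bar\zeta=-\zeta$, we have $q=N(1+t\zeta)N(1+s\zeta)$, a small positive integer. For $p\nmid q$, the equality $L^{a_s}=L^{a_t}$ says that $(b/\bar b)L_p=L_p$. So $w$ preserves $L_p$ for all $p\nmid q$.

Next we show that $\mathbb Q[w]=K$. If $\phi(\zeta)=i\theta$, then
$$\phi(b)=1+st\theta^2+i(t-s)\theta$$
is neither real nor purely imaginary, so $\phi(w)$ is not real. Thus $\mathbb Q[w]$ has no homomorphism to $\mathbb R$. It is therefore an imaginary quadratic field or has dimension four, and in either case it must be $K$.

All conjugates of $w$ have absolute value $q$. So the index $m=[\mathcal O:\mathbb Z[w]]$ is at most $|\operatorname{disc}w|^{1/2}\le(2q)^6$, which is small. We have shown that
$$m\mathcal O\,L_p\subset L_p\qquad\text{for all }p\nmid q.$$

Run this argument with $\zeta=\xi$ to obtain $m$ and $q$. Then run it with $\zeta=q\xi$ to obtain $m'$ and $q'$. In the second run $b\equiv1\pmod{q\mathcal O}$, so $q'\equiv1\pmod q$. No prime divides both $q$ and $q'$, so $mm'\mathcal O$ preserves every $L_p$. Take $n=mm'$. ∎

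Now $\eta=n\xi$ is an endomorphism of $A$ and $|\eta|$ is small. The next lemma therefore completes the proof of Proposition A.

**Lemma 4.** *Let $\eta\in K\cap\mathrm{End}(A)$ satisfy $\phi(\eta)\in i\,\mathbb R_{>0}$ for all $\phi\in\Phi$. Then the entries of $x$ and $y$ have degree at most $16$ and height $\ll|\eta|^{O(1)}$.*

*Proof.* Put $\|v\|^2=\langle v,v\rangle$. The operator $\eta$ on $\mathbb C^2$ is skew-Hermitian, with eigenvalues $\lambda_1,\lambda_2\in i\,\mathbb R_{>0}$ and operator norm $|\eta|\ge1$. So the form $E(v,\eta v)$ is positive definite. It takes integer values on $L$, so by (2.1)
$$1\le E(e_2,\eta e_2)\le|\eta|\,\|e_2\|^2=\frac{|\eta|\,y_{11}}{\det y}<\frac{9|\eta|}{4y_{22}}.$$
Hence all entries of $y$ are $\ll|\eta|$. The vectors of our symplectic basis satisfy
$$\|e_j\|^2=(y^{-1})_{jj}\ll1,\qquad\|ze_j\|^2=(xy^{-1}x+y)_{jj}\ll|\eta|.$$
So $|E(v,\eta v')|\ll|\eta|^2$ for any two basis vectors $v,v'$. Up to sign and order, these numbers are the entries of the matrix $S\in M_4(\mathbb Z)$ of $\eta$ acting on $L$.

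It remains to recover $z$ from $S$. The period matrix $\Pi=(1_2\ \ z)$ satisfies $\Pi S=\eta\Pi$, and $S$ has eigenvalues $\pm\lambda_1,\pm\lambda_2$. Put $Q=(S-\lambda_1)(S-\lambda_2)$. It has rank two because $\lambda_j+\lambda_k\neq0$, and $\Pi Q=0$ by the Cayley–Hamilton theorem. So the columns of $Q$ span $\ker\Pi=\{(-zv,v):v\in\mathbb C^2\}$. Write two independent columns of $Q$ as $\binom{Q_1}{Q_2}$, with $2\times2$ blocks. Then
$$z=-Q_1Q_2^{-1}.$$
The entries of $Q$ are algebraic integers whose conjugates are all $\ll|\eta|^4$. They lie in the splitting field of the characteristic polynomial of $S$. This polynomial is an even quartic, so the field has degree at most $8$. The standard inequalities for heights of sums and products now give the lemma. ∎

## 4. Geometry

In this section $V\subset\mathcal A_2$ is an irreducible curve or surface which contains a CM point and is **not** special. Put $\tilde V=\pi^{-1}(V)$ and $X=\tilde V\cap\mathcal F$. The set $X$ is definable.

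**Proposition B.** *If $W\subset X^{\rm alg}$ is definable, then $\pi(W)$ is not Zariski dense in $V$.*

The space $\mathbb H$ is open in the Lagrangian Grassmannian, a quadric in $\mathbb P^4$ on which $\mathrm{Sp}_4$ acts linearly. By an *algebraic curve in $\mathbb H$* we mean an irreducible analytic component of $C\cap\mathbb H$, where $C$ is an irreducible algebraic curve in this quadric. Its *degree* is $\deg C$, which is invariant under $G$.

Equivalently, an algebraic curve in $\mathbb H$ is the closure in $\mathbb H$ of a connected component of $C_{\rm reg}\cap\mathbb H$. The curves $C$ of bounded degree form a constructible family. By cell decomposition, the algebraic curves in $\mathbb H$ of bounded degree therefore form a semialgebraic family.

**Lemma 5.** *Every point $z\in X^{\rm alg}$ lies on an algebraic curve contained in $\tilde V$.*

*Proof.* By curve selection, $z$ is an endpoint of a semialgebraic analytic arc in $X\setminus\{z\}$. The complex coordinates along the arc are algebraic functions of one parameter, so the arc lies on an irreducible complex algebraic curve $C$. After shortening, it avoids the singular points of $C$ and so lies on one component $Y$ of $C\cap\mathbb H$. The analytic set $Y\cap\tilde V$ is not discrete, so $Y\subset\tilde V$. Since $Y$ is closed, $z\in Y$. ∎

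*Proof of Proposition B when $V$ is a curve.* Suppose that $\tilde V$ contains an algebraic curve $Z$, with Zariski closure $C$. Then $Z$ is a component of $\tilde V$. Its stabilizer in $\Gamma$ preserves $C$, and hence so does the group $M$ of (Q4). The connected group $M(\mathbb R)^+$ then preserves each connected component of $C_{\rm reg}\cap\mathbb H$, so it preserves $Z$. By (Q4), $Z$ is a full orbit and $V=\pi(Z)$ is special, contrary to assumption. So $X^{\rm alg}$ is empty, by Lemma 5. ∎

For surfaces we need two more lemmas.

**Lemma 6.** *If $Y$ is an algebraic curve in $\mathbb H$, then $\gamma Y$ meets $\mathcal F$ for infinitely many $\gamma\in\Gamma$.*

*Proof.* Otherwise $Y\subset\gamma_1^{-1}\mathcal F\cup\dots\cup\gamma_l^{-1}\mathcal F$ for some $\gamma_j\in\Gamma$. The function
$$f(z)=\sum_{j=1}^l\operatorname{tr}\operatorname{Im}(\gamma_jz)$$
is the imaginary part of a holomorphic function on $\mathbb H$, and each summand is positive. If $z\in Y$ and $f(z)\le T$, then some $\gamma_jz$ lies in the relatively compact set $\mathcal F\cap\{\operatorname{tr}y\le T\}$. As $Y$ is closed in $\mathbb H$, the sublevel sets of $f|_Y$ are compact. Hence $f|_Y$ attains a minimum. By the minimum principle on the normalization of $Y$, it is constant. Then $Y$ is a compact analytic curve in $\mathbb C^3$, which is impossible. ∎

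**Lemma 7.** *Let $V$ be a surface. Then any definable set $U\subset\tilde V$ contains only finitely many algebraic curves.*

*Proof.* We first show that each irreducible component $Z$ of $\tilde V$ has countable stabilizer in $G$. The non-special surface $V$ lies in no proper special subvariety. By (Q4), $M$ is a nontrivial connected normal subgroup of $\mathrm{Sp}_4$, so $\mathrm{Stab}_\Gamma(Z)$ is Zariski dense. It normalizes the Lie algebra of the closed subgroup $\mathrm{Stab}_G(Z)$, which is therefore an ideal in the simple algebra $\mathfrak{sp}_4(\mathbb R)$. The ideal is proper because $Z\ne\mathbb H$. So $\mathrm{Stab}_G(Z)$ is discrete, and hence countable.

Decompose $U$ into cells, and let $U'$ be the union of the cells of real dimension at least $3$. Consider the definable set
$$\Sigma=\{g\in G:\ \dim_{\mathbb R}(gU'\cap X)\ge3\}.$$
For $g\in\Sigma$, the complex analytic set $g\tilde V\cap\tilde V$ has real dimension at least $3$, and hence complex dimension $2$. So $g$ maps some component of $\tilde V$ onto a component of $\tilde V$. There are countably many components, each with countable stabilizer. Thus $\Sigma$ is countable, and by (Q1) it is finite. Since $\mathcal F$ is open and $\tilde V$ is $\Gamma$-invariant, $\Sigma$ contains every $\gamma\in\Gamma$ for which $\gamma U'$ meets $\mathcal F$.

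Let $Y\subset U$ be an algebraic curve. By Lemma 6, $\gamma Y$ meets $\mathcal F$ for some $\gamma\in\Gamma\setminus\Sigma$. Then $Y\cap\gamma^{-1}\mathcal F$ is a nonempty open subset of $Y$ disjoint from $U'$. It has real dimension $2$ and is covered by the cells of dimension at most $2$. So $Y$ contains a nonempty open subset of some $2$-dimensional cell, and by analytic continuation it contains the whole cell. Distinct algebraic curves meet in a discrete set, so each such cell lies on at most one curve. The number of curves is therefore at most the number of cells. ∎

*Proof of Proposition B when $V$ is a surface.* For $e\ge1$, let $B_e$ be the union of all algebraic curves of degree at most $e$ contained in $\tilde V$. This set is $\Gamma$-invariant. Let $U_e$ be the union of those of its curves that meet $\mathcal F$.

An algebraic curve $Y$ lies in $\tilde V$ and meets $\mathcal F$ if and only if $\dim_{\mathbb R}(Y\cap X)=2$. This is a definable condition on curves of degree at most $e$, so $U_e$ is definable. By Lemma 7, $U_e$ is a finite union of curves.

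We have $B_e\cap\mathcal F=U_e\cap\mathcal F$, and the translates of $\mathcal F$ form an open cover of $\mathbb H$. So $B_e$ is a closed analytic subset of $\mathbb H$ of complex dimension at most one. Its image $\pi(B_e)=\pi(U_e\cap\mathcal F)$ is closed, analytic and definable. By (Q3) it is an algebraic set of dimension at most one.

By Lemma 5, $W\subset\bigcup_eB_e$. For each cell of $W$, Baire's theorem gives an $e$ such that $B_e$ contains a nonempty open subset of the cell. By analytic continuation, $B_e$ contains the whole cell. There are finitely many cells and the sets $B_e$ increase with $e$, so $\pi(W)\subset\pi(B_e)$ for a single $e$. ∎

## 5. Proof of the theorem

Suppose that the CM points are Zariski dense in $V$ and that $V$ is not special. Then $V$ is a curve or a surface, since CM points and $\mathcal A_2$ itself are special. CM points are algebraic, so $V$ is defined over a number field $k_0$.

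Let $c,\kappa$ be as in Proposition A. Apply (Q2) to $X=\pi^{-1}(V)\cap\mathcal F$, with $k=16$ and $\varepsilon=1/(2\kappa)$, to obtain a definable set $W\subset X^{\rm alg}$. Let $V'$ be the Zariski closure of the set of algebraic points in $\pi(W)$. It is defined over a number field, and $\dim V'<\dim V$ by Proposition B.

Let $P\in V$ be a CM point of degree $d$. It has at least $d/[k_0:\mathbb Q]$ conjugates over $k_0$, and each is a CM point of $V$ of degree $d$. By Proposition A, each has a preimage in $X$ with coordinates of degree at most $16$ and height at most $cd^\kappa$. Only $O(d^{1/2})$ such points lie outside $W$. So if $d$ is large, some conjugate of $P$ lies in $V'$.

By Proposition A and Northcott's theorem, there are only finitely many CM points of bounded degree. Hence all but finitely many CM points of $V$ lie in the union of the finitely many Galois conjugates of $V'$. This contradicts their density in $V$. ∎

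## References

[An] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992), 1–24.

[BCFN] D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.

[Br] R. Brauer, *On the zeta-functions of algebraic number fields*, Amer. J. Math. 69 (1947), 243–250.

[De] P. Deligne, *Travaux de Shimura*, Séminaire Bourbaki 389, Lecture Notes in Math. 244, Springer, 1971.

[DM] L. van den Dries, C. Miller, *On the real exponential field with restricted analytic functions*, Israel J. Math. 85 (1994), 19–56.

[DO] C. Daw, M. Orr, *Heights of pre-special points of Shimura varieties*, Math. Ann. 365 (2016); arXiv:1502.00822.

[Ed] B. Edixhoven, *On the André–Oort conjecture for Hilbert modular surfaces*, in Moduli of Abelian Varieties, Progr. Math. 195, Birkhäuser, 2001.

[Ig] J. Igusa, *Theta Functions*, Springer, 1972.

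[KUY] B. Klingler, E. Ullmo, A. Yafaev, *The hyperbolic Ax–Lindemann–Weierstrass conjecture*, Publ. Math. IHÉS 123 (2016), 333–360.

[Mi] J. S. Milne, *Introduction to Shimura varieties*, in Harmonic Analysis, the Trace Formula, and Shimura Varieties, Clay Math. Proc. 4, 2005.

[Mo] B. Moonen, *Linearity properties of Shimura varieties, I*, J. Algebraic Geom. 7 (1998), 539–567.

[P1] J. Pila, *O-minimality and the André–Oort conjecture for $\mathbb C^n$*, Ann. of Math. 173 (2011), 1779–1840.

[P2] J. Pila, *On the work of Jacob Tsimerman*, arXiv:2611.30644.

[PS1] Y. Peterzil, S. Starchenko, *Complex analytic geometry and analytic-geometric categories*, J. reine angew. Math. 626 (2009), 39–74.

[PS2] Y. Peterzil, S. Starchenko, *Definability of restricted theta functions and families of abelian varieties*, Duke Math. J. 162 (2013), 731–765.

[PST] J. Pila, A. Shankar, J. Tsimerman, *Canonical heights on Shimura varieties and the André–Oort conjecture*, with an appendix by H. Esnault and M. Groechenig, arXiv:2109.08788.

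[PT1] J. Pila, J. Tsimerman, *The André–Oort conjecture for the moduli space of abelian surfaces*, Compositio Math. 149 (2013), 204–216. Numbering follows arXiv:1106.4023.

[PT2] J. Pila, J. Tsimerman, *Ax–Lindemann for $\mathcal A_g$*, Ann. of Math. 179 (2014), 659–681.

[PW] J. Pila, A. J. Wilkie, *The rational points of a definable set*, Duke Math. J. 133 (2006), 591–616.

[PZ] J. Pila, U. Zannier, *Rational points in periodic analytic sets and the Manin–Mumford conjecture*, Rend. Lincei Mat. Appl. 19 (2008), 149–162.

[RU] R. Richard, E. Ullmo, *Équidistribution de sous-variétés faiblement spéciales et o-minimalité: André–Oort géométrique*, with an appendix with J. Chen, arXiv:2104.04439.

[Ts1] J. Tsimerman, *Brauer–Siegel for arithmetic tori and lower bounds for Galois orbits of special points*, J. Amer. Math. Soc. 25 (2012), 1091–1117.

[Ts2] J. Tsimerman, *The André–Oort conjecture for $\mathcal A_g$*, Ann. of Math. 187 (2018), 379–390.

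[U] E. Ullmo, *Applications du théorème d'Ax–Lindemann hyperbolique*, Compositio Math. 150 (2014), 175–190.

[UY1] E. Ullmo, A. Yafaev, *A characterization of special subvarieties*, Mathematika 57 (2011), 263–273.

[UY2] E. Ullmo, A. Yafaev, *Nombre de classes des tores de multiplication complexe et bornes inférieures pour les orbites galoisiennes de points spéciaux*, Bull. Soc. Math. France 143 (2015), 197–228.
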